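\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\moeb}{\boldsymbol{\mu}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Cycle type factorizations via companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gordon proved a \(\GL_n\F_q\)-analogue of Stanley's formula for products of \(n\)-cycles, starting from Green's classification of the irreducible characters of \(\GL_n\F_q\).
We give a short proof that avoids this classification.
An identity in the group algebra, proved by writing down a companion matrix, reduces the count to permutation characters on flags.
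The same argument refines the formula to individual conjugacy classes.
We also prove Gordon's limit theorem for large \(q\) without Green's theory, and we shorten the derivation from that theory of Gordon's formula for products that are regular elliptic.
\end{abstract}

\section{Introduction}

A classical counting problem asks in how many ways a group element is a product of elements from prescribed conjugacy classes.
The model for this paper is the case of long cycles in the symmetric group \(\FS_n\).
Write \(\chi^\lambda_\mu\) for the value of the irreducible character \(\chi^\lambda\) of \(\FS_n\) at cycle type \(\mu\).
Stanley \cite[Thm.~3.1]{ncycle} showed that a permutation of cycle type \(\mu\) has exactly
\[
\frac{(n-1)!^{k-1}}{n}\sum_{r=0}^{n-1}\frac{(-1)^{rk}\chi^{(n-r,1^r)}_\mu}{\binom{n-1}{r}^{k-1}}
\]
ordered factorizations into \(k\) cycles of length \(n\).

Fix a prime power \(q\), and put \(V=\F_q^n\) and \(G=\GL_n\F_q\).
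The \emph{cycle type} of \(g\in G\) is the partition of \(n\) formed by the degrees of the irreducible factors of its characteristic polynomial.
The element is \emph{regular semisimple} if this polynomial is squarefree, and \emph{regular elliptic} if it is irreducible.
Regular elliptic elements take the place of \(n\)-cycles in the factorization formulas of Lewis--Reiner--Stanton \cite{LRS}, Huang--Lewis--Reiner \cite{HLR}, and Lewis--Morales \cite{LM}; see also the recent work of Lewis--Vinroot \cite{LV}.

Let \(\CT_\mu(q)\) be the set of elements of cycle type \(\mu\), let \(\CT^\Box_\mu(q)\) be its regular semisimple part, and abbreviate \(E=\CT_{(n)}(q)\).
Following Gordon \cite{gordon}, let \(g_{k,\mu}(q)\) and \(g^\Box_{k,\mu}(q)\) count the tuples in \(E^k\) whose product lies in \(\CT_\mu(q)\) and \(\CT^\Box_\mu(q)\), respectively.
Set
\[
\Sigma_{k,\mu}(q)=\sum_{r=0}^{n-1}
\frac{(-1)^{rk}\chi^{(n-r,1^r)}_\mu}{\left(q^{\binom{r+1}{2}}\qbin{n-1}{r}_q\right)^{k-1}},
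\]
where the bracket is a Gaussian binomial coefficient.
Our purpose is to give a simple proof of the first main result of \cite{gordon}, the \(q\)-analogue of Stanley's formula.

\begin{theorem}[Gordon]\label{main}
Let \(n>2\), \(k\ge1\), and \(\ell>1\), and let \(\mu=(\mu_1,\ldots,\mu_\ell)\vdash n\) satisfy \(\mu_{\ell-1}>\mu_\ell=1\).
For every prime power \(q\),
\[
g^\Box_{k,\mu}(q)=\frac{(\#E)^k\cdot\#\CT^\Box_\mu(q)}{\#G}\cdot\Sigma_{k,\mu}(q).
\]
\end{theorem}

The proof in \cite{gordon} starts from Green's construction of all irreducible characters of \(G\) and their degrees \cite{green}.
It evaluates the primary characters on regular semisimple elements, and then finds that sums of roots of unity cancel every contribution except those of the unipotent characters.
Related reductions to unipotent characters, based on Deligne--Lusztig theory, appear in Malle--Saxl--Weigel \cite{MSW} and Larsen--Shalev--Tiep \cite{LST}.

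We discard the other characters without constructing or evaluating any of them.
For \(A\subseteq G\), let \(\widehat A=\sum_{a\in A}a\in\mathbb{C}G\).
A \emph{flag} \(F\) is a possibly empty chain of nonzero proper subspaces of \(V\); it has \(\#F\) members and stabilizer \(G_F\).
For a hyperplane \(W\subset V\), let \(H_W\) be the subgroup of \(G\) fixing \(W\) pointwise.
Our main tool is the following identity.

\begin{theorem}\label{tool}
Let \(n\ge2\), let \(K\subseteq E\) be a conjugacy class, and let \(W\subset V\) be a hyperplane. Then
\begin{equation}\label{identity}
\widehat K\,\widehat{H_W}=\sum_F(-1)^{\#F}\,\widehat{G_F},
\end{equation}
where \(F\) runs over the flags all of whose members are contained in \(W\).
\end{theorem}

The linear algebra behind \eqref{identity} is known.
It is the hyperplane case of Wimmer's matrix completion theorem \cite{wimmer}, which Ram \cite[Lem.~2.7]{ram} used to count extensions of partial linear maps.
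We prove this case directly.
Since the right side of \eqref{identity} does not involve \(K\), it costs nothing to prescribe the class of each factor.
This gives the refinement of Theorem~\ref{main} requested in the open problems of the arXiv version of \cite{gordon}.

\begin{corollary}\label{refined}
Let \(n,k,\mu\) be as in Theorem~\ref{main}, let \(g\in\CT^\Box_\mu(q)\), and let \(K_1,\ldots,K_k\subseteq E\) be conjugacy classes with determinants \(\delta_1,\ldots,\delta_k\).
The number of factorizations \(g=t_1\cdots t_k\) with \(t_i\in K_i\) is
\[
\frac{(q-1)(\#G)^{k-1}}{(q^n-1)^k}\cdot\Sigma_{k,\mu}(q)
\]
if \(\det g=\delta_1\cdots\delta_k\), and is zero otherwise.
\end{corollary}

For completeness, we also treat the second enumerative result and the probabilistic result of \cite{gordon}.
Let \(\moeb\) be the M\"obius function, and for \(c\mid d\mid n\) put
\begin{gather*}
P_{n,k}=\frac1{\#G}\left(\frac{(-1)^n\#G}{n(q^n-1)}\right)^k,
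\qquad
\deg_{n,d,r}=q^{d\binom{r+1}2}\frac{\prod_{i=1}^n(q^i-1)}{\prod_{j=1}^{n/d}(q^{jd}-1)}\qbin{n/d-1}{r}_{q^d},\\
D_{n,k,d}=\sum_{r=0}^{n/d-1}(-1)^{rk}\deg_{n,d,r}^{\,2-k},
\qquad
C_{n,k,c}=\sum_{s_1,\ldots,s_k\mid n}
\frac{(q^n-1)\prod_{i=1}^k(q^{s_i}-1)\moeb(n/s_i)}
{\operatorname{lcm}\left(\frac{q^n-1}{q^c-1},q^{s_1}-1,\ldots,q^{s_k}-1\right)}.
\end{gather*}

\begin{theorem}[Gordon]\label{second}
For \(n,k\ge1\) and every prime power \(q\),
\[
g_{k,(n)}(q)=P_{n,k+1}\sum_{d\mid n}(-1)^{n(k+1)/d}\,d^k\,D_{n,k+1,d}\sum_{c\mid d}\moeb(d/c)\,C_{n,k+1,c}.
\]
\end{theorem}

Degrees of non-unipotent characters appear in this statement.
Our proof of it, like Gordon's, starts from Green's theorem, and here we claim only a shorter calculation.
Green's theorem is used nowhere else in the paper.
In particular, Gordon's limit theorem follows from the Cauchy--Schwarz inequality, and comes with an error term.
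Let \(z_\mu\) be the order of the centralizer of a permutation of cycle type \(\mu\).

\begin{theorem}\label{prob}
Fix \(n\ge1\) and \(k\ge2\).
The product of \(k\) independent uniform elements of \(E\) lies in a given union \(B\) of conjugacy classes with probability \(\#B/\#G+O(q^{1-k})\), uniformly in \(B\).
For \(B=\CT_\mu(q)\) and for \(B=\CT^\Box_\mu(q)\), where \(\mu\vdash n\) is arbitrary, this probability tends to \(1/z_\mu\) as \(q\to\infty\).
\end{theorem}

Section~\ref{prelim} lists the textbook facts that we use, and Section~\ref{chars} derives from them the characters of \(G\) needed for Theorem~\ref{main}.
Section~\ref{proofs} contains the enumerative proofs, Section~\ref{probsec} proves Theorem~\ref{prob}, and Section~\ref{further} poses two problems.

\section{Preliminaries}\label{prelim}

\subsection{The character theory approach}

For a class function \(\chi\) and a set \(A\subseteq G\), write \(\chi(A)=\sum_{a\in A}\chi(a)\).
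If \(A_1,\ldots,A_k,B\) are unions of conjugacy classes, let \(N(A_1,\ldots,A_k;B)\) count the tuples in \(A_1\times\cdots\times A_k\) with product in \(B\).
Frobenius's formula \cite[App.~A]{LZ}, valid in any finite group, reads
\begin{equation}\label{frob}
N(A_1,\ldots,A_k;B)=\frac1{\#G}\sum_{\chi\in\operatorname{Irr}(G)}
\chi(1)^{1-k}\,\chi(A_1)\cdots\chi(A_k)\,\overline{\chi(B)}.
\end{equation}
Note that a summand is unchanged when \(\chi\) is replaced by \(-\chi\).

\subsection{The symmetric groups}

Write \([m]=\{1,\ldots,m\}\).
For \(S\subseteq[n-1]\), let \(\eta_S\) be the permutation character of \(\FS_n\) on the chains of subsets of \([n]\) whose set of cardinalities is \(S\).
By the Jacobi--Trudi identity \cite[\S\S7.16, 7.18]{EC2}, every \(\chi^\lambda\) is an integer combination of the \(\eta_S\).
For a hook, the determinant expands to
\begin{equation}\label{hook}
\chi^{(n-r,1^r)}=\sum_{S\subseteq[r]}(-1)^{r-\#S}\eta_S .
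\end{equation}
By the Murnaghan--Nakayama rule \cite[\S7.17]{EC2},
\begin{equation}\label{MN}
\chi^\lambda_{(n)}=
\begin{cases}
(-1)^r&\text{if }\lambda=(n-r,1^r),\\
0&\text{if \(\lambda\) is not a hook.}
\end{cases}
\end{equation}

\subsection{The finite general linear groups}\label{gl}

An element \(g\in\CT^\Box_\mu(q)\) makes \(V\) a direct sum of pairwise nonisomorphic simple \(\F_q[z]\)-modules \(\F_q[z]/(f_i)\) of dimensions \(\mu_i\), one for each irreducible factor \(f_i\) of its characteristic polynomial.
Hence the \(g\)-stable subspaces are exactly the sums of some of these summands.
Also, the conjugacy class of \(g\) consists of all matrices with the same characteristic polynomial, and it has \(\#G/\prod_i(q^{\mu_i}-1)\) elements.

For \(S\subseteq[n-1]\), let \(\pi_S\) be the permutation character of the transitive action of \(G\) on the flags whose set of dimensions is \(S\).
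The inner product of two permutation characters counts orbits on pairs.
Any two flags are coordinate flags in a common basis (the Bruhat decomposition).
So the \(G\)-orbits on pairs of flags and the \(\FS_n\)-orbits on pairs of chains are classified by the same tables, which record the dimensions or sizes of the pairwise intersections.
Thus
\begin{equation}\label{bruhat}
\langle\pi_S,\pi_T\rangle_G=\langle\eta_S,\eta_T\rangle_{\FS_n}.
\end{equation}
Finally, the number \(\pi_S(1)\) of flags is a \(q\)-multinomial coefficient.
Its usual expansion by descents and inversions \cite[\S\S1.7, 2.2]{EC1} is
\begin{equation}\label{inv}
\pi_S(1)=\sum_{w\in\FS_n,\ \operatorname{Des}(w)\subseteq S}q^{\operatorname{inv}(w)}.
\end{equation}

\section{\(\GL_n\F_q\) character theory}\label{chars}

Theorem~\ref{main} requires only the constituents of the \(\pi_S\), known as the unipotent characters.
The following construction is due to Steinberg \cite{steinberg}, and we include its proof.

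\begin{theorem}[Steinberg]\label{unip}
There are virtual characters \(\psi^\lambda\) of \(G\), for \(\lambda\vdash n\), with the following properties.
\begin{enumerate}
\item[(a)] Up to sign, the \(\psi^\lambda\) are distinct irreducible characters, and they include every constituent of every \(\pi_S\).
\item[(b)] If \(g\in\CT^\Box_\mu(q)\), then \(\psi^\lambda(g)=\chi^\lambda_\mu\).
\item[(c)] For \(0\le r\le n-1\), we have \(\psi^{(n-r,1^r)}(1)=q^{\binom{r+1}2}\qbin{n-1}{r}_q\).
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{bruhat}, \(\sum a_S\pi_S\) has the same norm as \(\sum a_S\eta_S\).
Hence \(\eta_S\mapsto\pi_S\) extends to a well-defined isometry from the virtual characters of \(\FS_n\) into those of \(G\).
Let \(\psi^\lambda\) be the image of \(\chi^\lambda\).
These are orthonormal virtual characters whose span contains each \(\pi_S\), which proves (a).

Let \(w\in\FS_n\) have cycle type \(\mu\).
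Match the simple summands of \(V\) under \(g\) with the cycles of \(w\).
This matches \(g\)-stable subspaces with \(w\)-stable subsets, preserving inclusion and turning dimension into cardinality.
So \(\pi_S(g)=\eta_S(w)\) for all \(S\), and (b) follows by linearity.

By \eqref{hook}, \eqref{inv}, and inclusion--exclusion, \(\psi^{(n-r,1^r)}(1)\) is the sum of \(q^{\operatorname{inv}(w)}\) over the permutations with \(w_1>\cdots>w_{r+1}<\cdots<w_n\).
Such a permutation is specified by an arbitrary \(r\)-subset \(\{w_1-1,\ldots,w_r-1\}\) of \([n-1]\), and \(\operatorname{inv}(w)\) is the sum of that subset.
The \(q\)-binomial theorem now gives (c).
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Main tool}

\begin{proof}[Proof of Theorem~\ref{tool}]
We compare the coefficients of an element \(g\in G\).
On the left, the coefficient is the number of \(t\in K\) that agree with \(g\) on \(W\).
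On the right, it is \(\sum(-1)^{\#F}\), taken over the chains \(F\) of nonzero \(g\)-stable subspaces of \(W\).
Let \(M\) be the largest \(g\)-stable subspace of \(W\).

Suppose \(M\ne0\).
Any \(t\) agreeing with \(g\) on \(W\) stabilizes \(M\), so it is not regular elliptic.
On the right, inserting or deleting \(M\) is a sign-reversing involution on the chains.
Both coefficients are therefore \(0\).

Suppose \(M=0\).
Only the empty chain remains, so the right coefficient is \(1\).
The \(n-1\) linear conditions \(v,gv,\ldots,g^{n-2}v\in W\) have a solution \(v\neq0\).
No \(g^jv\) with \(1\le j\le n-1\) lies in the span of \(v,\ldots,g^{j-1}v\), since that span would then be a nonzero \(g\)-stable subspace of \(W\).
Thus \(v,gv,\ldots,g^{n-1}v\) is a basis of \(V\) whose first \(n-1\) vectors span \(W\).
A linear map agrees with \(g\) on \(W\) precisely when it sends each of those vectors to the next one, that is, when it is a companion matrix in this basis.
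Exactly one companion matrix has the characteristic polynomial of \(K\), so the left coefficient is also \(1\).
\end{proof}

\begin{example}
For \(n=2\), the identity says that each matrix that does not stabilize the line \(W\) is uniquely a product \(th\) with \(t\in K\) and \(h\in H_W\), and that no other matrix is such a product.
\end{example}

\begin{corollary}\label{vanish}
Let \(n\geq 2\), let \(K\subseteq E\) be a conjugacy class, and let \(B\) be a disjoint union of cosets \(gH_W\), where the hyperplane \(W\) may vary.
If \(\chi\in\operatorname{Irr}(G)\) is not one of the \(\pm\psi^\lambda\), then \(\chi(K)=0\) or \(\chi(B)=0\).
\end{corollary}

\begin{proof}
Let \(\rho\) afford \(\chi\).
By Theorem~\ref{unip}(a) and Frobenius reciprocity, no \(G_F\) fixes a nonzero vector of \(\rho\), so \(\rho(\widehat{G_F})=0\).
Then \eqref{identity} gives \(\rho(\widehat K)\rho(\widehat{H_W})=0\) for every \(W\).
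By Schur's lemma, \(\rho(\widehat K)\) is the scalar \(\chi(K)/\chi(1)\).
If it is nonzero, then every \(\rho(\widehat{H_W})\) vanishes, and so does \(\rho(\widehat B)\).
\end{proof}

\subsection{Proof of first main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(f\) be a monic squarefree polynomial whose irreducible factors have degrees \(\mu_1,\ldots,\mu_{\ell-1}\).
Let \(B_f\) be the set of matrices with characteristic polynomial \(f(z)(z-a)\) for some \(a\in\F_q^\times\).
No such \(f\) has a linear factor, so the sets \(B_f\) partition \(\CT^\Box_\mu(q)\).

By Section~\ref{gl}, each \(g\in B_f\) stabilizes exactly one hyperplane \(W\), and it acts there with characteristic polynomial \(f\).
Every element of \(gH_W\) agrees with \(g\) on \(W\), so it also lies in \(B_f\) and has stable hyperplane \(W\).
These cosets therefore partition \(B_f\).

Now let \(K_1,\ldots,K_k\subseteq E\) be conjugacy classes, and apply \eqref{frob}.
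By Corollary~\ref{vanish}, we may sum over the \(\psi^\lambda\) alone.
By Theorem~\ref{unip}(b),
\[
\psi^\lambda(K_i)=\#K_i\cdot\chi^\lambda_{(n)}
\qquad\text{and}\qquad
\psi^\lambda(B_f)=\#B_f\cdot\chi^\lambda_\mu .
\]
Only hooks survive, by \eqref{MN}, and Theorem~\ref{unip}(c) gives their degrees. Hence
\begin{equation}\label{classcount}
N(K_1,\ldots,K_k;B_f)=\frac{\#K_1\cdots\#K_k\cdot\#B_f}{\#G}\cdot\Sigma_{k,\mu}(q).
\end{equation}
Summing over \(K_1,\ldots,K_k\) and \(f\) proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{refined}]
The determinant condition is clearly necessary, so assume it holds.
The set \(B_f\) containing \(g\) consists of \(q-1\) conjugacy classes of equal size with distinct determinants.
Every product counted by \eqref{classcount} is thus conjugate to \(g\).
Divide \eqref{classcount} by the size \(\#B_f/(q-1)\) of this class, and use \(\#K_i=\#G/(q^n-1)\).
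\end{proof}

\begin{example}
The group \(\GL_3\F_2\) has order \(168\) and two regular elliptic classes, and \(\Sigma_{2,(2,1)}(2)=1-\frac18\).
For each of the four pairs \((K_1,K_2)\), each of the \(56\) elements of cycle type \((2,1)\) has \(\frac{168}{49}\cdot\frac78=3\) factorizations.
Hence \(g_{2,(2,1)}(2)=672\).
\end{example}

\subsection{Proof of second main result}

In this subsection only, we need the remaining characters of \(G\).
Let \(\circ\) denote parabolic induction.
The value at \(g\) of a \(\circ\)-product with \(j\) factors is a sum over \(g\)-stable flags with \(j-1\) members, so the product vanishes on \(E\) when \(j\ge2\).
Let \(\Phi_d\) be a set of representatives for the orbits of size \(d\) of \(\phi\mapsto\phi^q\) on the characters of \(\F_{q^d}^\times\).

\begin{theorem}[Green {\cite[Thm.~14]{green}}]\label{greenthm}
There are class functions \(R_{\phi,m}\) on \(\GL_{dm}\F_q\), for \(d,m\ge1\) and \(\phi\in\Phi_d\), with the following properties.
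At a regular elliptic element, \(R_{\phi,m}\) equals \(\sum_\alpha\phi(\Nm\alpha)\), where \(\alpha\) runs over the eigenvalues and \(\Nm\) is the norm from \(\F_{q^{dm}}\) to \(\F_{q^d}\).
For \(\lambda\vdash m\), put
\[
J_\phi^\lambda=(-1)^{m(d-1)}\sum_{\nu\vdash m}\frac{\chi^\lambda_\nu}{z_\nu}\,
R_{\phi,\nu_1}\circ R_{\phi,\nu_2}\circ\cdots .
\]
The irreducible characters of \(G\) are, without repetition, the unordered \(\circ\)-products of functions \(J^\lambda_\phi\) with distinct \(\phi\) and total matrix size \(n\).
Writing \(h(x)\) for hook length,
\[
J^\lambda_\phi(1)=q^{d\sum_i(i-1)\lambda_i}\,
\frac{\prod_{i=1}^{dm}(q^i-1)}{\prod_{x\in\lambda}(q^{d\,h(x)}-1)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{second}]
Write the characters of \(\F_{q^n}^\times\) as \(\theta^a\), where \(\theta\) is faithful and \(a\in\mathbb{Z}/(q^n-1)\).
Let \(\sigma(a)\) be the sum of \(\theta^a\) over the nonzero elements of degree \(n\) over \(\F_q\).
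M\"obius inversion over the subfields gives
\begin{equation}\label{sigma}
\sigma(a)=\sum_{s\mid n,\ (q^s-1)\mid a}\moeb(n/s)(q^s-1).
\end{equation}

By Theorem~\ref{greenthm}, an irreducible character \(\chi\) that is not identically zero on \(E\) is a single \(J^\lambda_\phi\) with \(\phi\in\Phi_d\) and \(d\mid n\), and only \(\nu=(n/d)\) contributes on \(E\).
By \eqref{MN}, \(\lambda=(n/d-r,1^r)\) for some \(r\).
If \(\phi\circ\Nm=\theta^a\), then
\[
\chi(1)=\deg_{n,d,r}
\qquad\text{and}\qquad
\chi(E)=\frac{(-1)^n\#G}{n(q^n-1)}\cdot(-1)^{n/d+r}\,d\,\sigma(a).
\]
As \(\phi\) runs over \(\Phi_d\), the residue \(a\) runs over representatives of the orbits of size \(d\) under multiplication by \(q\).
Since \(\sigma\) is real and constant on orbits, \eqref{frob} becomes
\[
g_{k,(n)}(q)=P_{n,k+1}\sum_{d\mid n}(-1)^{n(k+1)/d}\,d^{k}\,D_{n,k+1,d}
\sum_{a\text{ of orbit size }d}\sigma(a)^{k+1}.
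\]
For \(c\mid n\), the orbit size of \(a\) divides \(c\) exactly when \(\frac{q^n-1}{q^c-1}\) divides \(a\).
Each divisor \(L\) of \(q^n-1\) has \((q^n-1)/L\) multiples in \(\mathbb{Z}/(q^n-1)\).
So expanding the power by \eqref{sigma} shows that the sum of \(\sigma(a)^{k+1}\) over these \(a\) is \(C_{n,k+1,c}\).
M\"obius inversion over \(c\mid d\) completes the proof.
\end{proof}

\section{Probabilistic result}\label{probsec}

We use the standard mixing argument for quasirandom groups (see Gowers \cite{gowers}), together with a crude degree bound in the manner of Landazuri--Seitz \cite{LS}.

\begin{proof}[Proof of Theorem~\ref{prob}]
If \(n=1\), then \(E=G\) and the claims are trivial, so let \(n\ge2\).
All but \(O(q^{n/2})\) elements of \(\F_{q^n}^\times\) have degree \(n\).
By Section~\ref{gl}, the ratio \(\kappa=\#G/\#E\) therefore tends to \(n\).
For \(\chi\in\operatorname{Irr}(G)\), put \(a_\chi=\chi(E)/\#E\) and \(b_\chi=\chi(B)/\#G\).
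Parseval's identity gives \(\sum|a_\chi|^2=\kappa\) and \(\sum|b_\chi|^2\le1\).
By \eqref{frob} and Cauchy--Schwarz,
\[
\left|\frac{N(E,\ldots,E;B)}{(\#E)^k}-\frac{\#B}{\#G}\right|
=\Bigg|\sum_{\chi\ne1}\Big(\frac{a_\chi}{\chi(1)}\Big)^{k-1}a_\chi\overline{b_\chi}\Bigg|
\le\sqrt\kappa\,\max_{\chi\ne1}\Big|\frac{a_\chi}{\chi(1)}\Big|^{k-1}.
\]
The first claim thus reduces to the bound \(a_\chi/\chi(1)=O(1/q)\), uniformly for \(\chi\ne1\).

Suppose that \(\chi=\phi\circ\det\) with \(\phi\ne1\).
Then \(a_\chi\) is the average of \(\phi\circ\Nm\) over the elements of degree \(n\), where \(\Nm\) is the norm onto \(\F_q^\times\).
This nontrivial character sums to zero over \(\F_{q^n}^\times\), so \(a_\chi=O(q^{-n/2})\).

Otherwise, the kernel of \(\chi\) does not contain \(\mathrm{SL}_n\F_q\), which is generated by the conjugates of the group \(U=\{I+xe_{12}:x\in\F_q\}\) of elementary matrices.
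Hence \(\chi|_U\) contains a nontrivial character of \(U\).
The diagonal matrices permute the \(q-1\) such characters transitively, so \(\chi(1)\ge q-1\).
As \(|a_\chi|\le\sqrt\kappa\), the bound follows.

Finally, let \(m_i\) be the multiplicity of \(i\) in \(\mu\), and let \(I_i\sim q^i/i\) count the monic irreducible polynomials of degree \(i\) other than \(z\).
By Section~\ref{gl},
\[
\frac{\#\CT^\Box_\mu(q)}{\#G}=\prod_i\binom{I_i}{m_i}(q^i-1)^{-m_i}\longrightarrow\frac1{z_\mu}.
\]
These limits sum to \(1\).
So the elements that are not regular semisimple have density tending to \(0\), and \(\CT_\mu(q)\) has the same limiting density as \(\CT^\Box_\mu(q)\).
\end{proof}

\section{Further work}\label{further}

The proof of Theorem~\ref{main} begins with a hyperplane stabilized by the product, and a regular elliptic product has none.

\begin{problem}
Find a short proof of Theorem~\ref{second} that avoids Theorem~\ref{greenthm}.
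\end{problem}

Characters enter our proof of Theorem~\ref{main} only after the combinatorial identity \eqref{identity} is in place.

\begin{problem}
Deduce the case \(k=2\) of Corollary~\ref{refined} from \eqref{identity} by a direct count.
\end{problem}

\end{document}
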